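# Goggin's Filter and Its Corrections: Sharp Guarantees and Optimality to Every Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goggin's filter runs the Kalman recursion on score-transformed observations of a linear system with non-Gaussian noises. Let $\epsilon$ be the ratio of the one-step signal noise to the observation noise. Banerjee and Gurvich bounded the relative excess mean squared error of the centered filter by $O(\sqrt\epsilon)$ on part of the balanced regime. We prove the rate $O(\epsilon)$, under weaker assumptions, on all of that regime where $\epsilon$ is small. We also find the exact rate of the non-centered filter for skewed noise.

For smooth observation densities we compute the centered filter's leading constant, which shows that the rate $\epsilon$ is sharp. We then construct a four-variable filter with gap $O(\epsilon^2)$ and, for every $k$, a finite-dimensional filter with gap $O(\epsilon^k)$. These two results allow discrete signal noise and Cauchy observation noise.

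## I. Introduction

We consider the estimation of $X_t$ from $Y_1,\dots,Y_t$ in the system
$$X_t=\Big(1-\frac1N\Big)X_{t-1}+\frac{w_t}{\sqrt N},\qquad Y_t=X_t+s_Nv_t,\qquad X_0=0. \tag{1}$$
Here $(w_t)$ and $(v_t)$ are independent i.i.d. sequences, with $\mathbb Ew=0$ and $\mathbb Ew^2=1$. The noise $v$ has density $h$, and $\phi=-h'/h$. Write $MSE^\star$ for the steady-state mean squared error of the conditional mean. The *gap* of a filter is $MSE/MSE^\star-1$.

For $s_N=\sqrt N$, Goggin [2] proved that a Kalman filter fed with $s_N\phi(Y_t/s_N)$ is asymptotically optimal. Banerjee and Gurvich [1] obtained rates for this filter (GF) and for its centered version when $1\ll s_N\lesssim\sqrt N$. They left open the window $N^{-1/2}\lesssim s_N\lesssim1$.

Put $\epsilon=1/(s_N\sqrt N)$. This paper

1. sharpens both rates in [1] and extends the centered guarantee to $N^{-1/2}\ll s_N\lesssim\sqrt N$;
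2. identifies the leading term of the centered filter's gap; and
3. constructs recursive filters whose gap is smaller than any prescribed power of $\epsilon$.

### A. Technical Contributions

| Filter | Gap in [1] | Gap here | Range here |
|---|---|---|---|
| GF | $O(\sqrt N/s_N^2)$ | $O(\sqrt N/s_N^3)$, sharp | $1\le s_N\lesssim\sqrt N$ |
| Centered GF | $O(\sqrt\epsilon)$ | $O(\epsilon)$, sharp | $N^{-1/2}\ll s_N\lesssim\sqrt N$ |
| Corrected GF | – | $O(\epsilon^2)$ | $N^{-1/2}\ll s_N\lesssim\sqrt N$ |
| Order-$k$ filter | – | $O(\epsilon^k)$ | $N^{-1/2}\ll s_N\lesssim\sqrt N$ |

The first two bounds hold under weaker hypotheses than those of [1]. The last two need more derivatives of $\phi$, but no dissipativity and no moments of $v$.

**The lower bound.** The argument in [1] batches the signal noise and applies a central limit theorem for Fisher information. This costs accuracy and requires a Poincaré inequality for $w$. We instead resample one $w_i$ at a time. The resulting bound is explicit, holds for all $N$ and $s_N$, and needs only $\mathbb Ew^4<\infty$.

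**The corrections.** Informally, the filter remembers about $1/\epsilon$ observations. Over that span the observed information fluctuates by a relative amount $\sqrt\epsilon$, and the posterior acquires a skewness of the same order. Ignoring these effects costs their square, $\epsilon$, and tracking them removes this cost. To reach higher orders we propagate an Edgeworth expansion of the posterior. We test it only against smooth functions, so the posterior need not have a density.

## II. Literature review

Score-based updates go back to Masreliez [3]. Their optimality in diffusion limits was studied in [2] and in the work surveyed in [1, Section II]. To our knowledge, Theorems 1 and 2 of [1] are the best available bounds on the gap in (1).

In the literature on score-driven filters, Buccheri et al. [4] use the Hessian of the log likelihood to update the variance. Hansen and Tong [5] derive curvature and skewness corrections to a Bayes update from a Gaussian predictive law. Our corrected filter has terms of both kinds, but its benchmark is the exact filter in steady state. Livieri and Palmari [6] prove exponential error bounds and first-order stationary risk limits for bounded updates with Gaussian signal noise. Lemma 2(b) is an estimate of that type.

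Edgeworth filters date to Sorenson and Stubberud [7]. For diffusions observed in Gaussian noise, rigorous small-noise approximations are due to Picard [8], and Kurisaki [9] gives finite-dimensional expansions of every order. Those results do not cover the non-Gaussian noises in (1).

Our lower bound uses the covariance inequality and square-root likelihood ratios of Weinstein and Weiss [10], together with Stein's exchangeable pairs [11]. The pilots below follow Le Cam's one-step principle. The telescoping in Section VIII is a standard device for Feynman–Kac formulas [12].

**Notation and organization.** Let $\mathcal F_t=\sigma(w_i,v_i:i\le t)$ and $\mathcal Y_t=\sigma(Y_i:i\le t)$. Set
$$I=\mathbb E\phi(v)^2,\qquad J=\mathbb E\phi''(v),\qquad \mu_j=\mathbb Ew^j,\qquad g(y)=\mathbb E\phi(v+y).$$
The MSE of a filter is the $\limsup$ of its mean squared error as $t\to\infty$. The optimal error at time $t$ is nondecreasing, because revealing $X_1$ reduces the problem at time $t+1$ to the one at time $t$. It therefore converges to $MSE^\star$. The letters $K,c$ denote positive constants that may change from line to line.

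Sections III and IV state the assumptions and results, and Sections V–VIII prove them. Lemmas are proved in the Appendix.

## III. Filtering regimes

With $x_t=X_t/s_N$ and $y_t=Y_t/s_N$, system (1) becomes
$$x_t=\gamma x_{t-1}+\epsilon w_t,\qquad y_t=x_t+v_t,\qquad \gamma=1-\lambda\epsilon,\qquad \lambda=s_N/\sqrt N .$$
We work in these units, which do not affect gaps, and write $\delta=\sqrt\epsilon$.

The range $N^{-1/2}\ll s_N\lesssim\sqrt N$ is the range where $\epsilon\to0$ and $\lambda$ is bounded. **Except in Section V, we assume that $\lambda\le\bar\lambda$ and that $\epsilon$ is sufficiently small.** Constants depend only on $\bar\lambda$, the noise laws and the order of the filter.

**Assumption 1 (signal noise).** $\mu_4<\infty$.

**Assumption 2 (observation noise).** $h>0$, $\phi\in C^2$, $\|\phi''\|_\infty<\infty$, $\mathbb Ev=0$ and $\mathbb Ev^4<\infty$.

**Assumption 3 (dissipativity).** $yg(y)\ge\zeta y^2$ for some $\zeta>0$ and all $y$, and $\phi$ grows at most linearly.

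Assumptions 1 and 2 follow from the basic assumptions of [1]. Assumption 3 is the condition that [1] adds for the centered filter. The higher-order filters need only the following.

**Assumption 4 (smooth case).** $\mathbb Ee^{c|w|}<\infty$ for some $c>0$. Also $h>0$, $\phi\in C^\infty$, and each of $\phi',\phi'',\dots$ is bounded.

This covers logistic noise, finite Gaussian mixtures and every Student law.

Let $p>0$ be the Riccati fixed point,
$$p=\frac{p^-}{1+Ip^-},\qquad p^-=\gamma^2p+\epsilon^2,$$
and put $\rho=\gamma(1-Ip)$, $a=\sqrt{\lambda^2+I}$ and $\Pi=1/(\lambda+a)$.

**Lemma 1.** (a) For all $N\ge1$ and $s_N>0$, we have $Ip^-\le\sqrt I\epsilon+I\epsilon^2$ and
$$p(1-\gamma\rho)=(1-Ip)\epsilon^2,\qquad p(1-\rho^2)=(1-Ip)^2\epsilon^2+Ip^2. \tag{2}$$
In our regime, $p=\Pi\epsilon+O(\epsilon^2)$ and $\rho=1-a\epsilon+O(\epsilon^2)$.

(b) The variable $\phi(v)$ has four moments under Assumption 2 and all moments under Assumption 4. In either case $\mathbb E\phi(v)=0$, $\mathbb E\phi'(v)=I$, $\mathbb E\phi(v)\phi'(v)=J$, and
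$$|g(y)-Iy-\tfrac12Jy^2|\le K\min(y^2,|y|^3). \tag{3}$$

## IV. The convergence rates in the balanced regime

**Definition 1 (Piloted GF).** A *pilot* is a sequence of $\mathcal Y_{t-1}$-measurable variables $r_t$. The associated filter starts from $m_0=0$ and follows
$$m_t=\gamma m_{t-1}+p\chi_t,\qquad \chi_t=\phi(y_t-r_t)+I(r_t-\gamma m_{t-1}). \tag{4}$$

The choices $r_t=0$ and $r_t=\gamma m_{t-1}$ give the **GF** and the **centered GF** of [1], with the gain at its stationary value. We use two further pilots, both started at $r_1=0$:
$$r_{t+1}=\gamma\big(r_t+\epsilon(y_t-r_t)\big)\quad\text{(linear)},\qquad r_{t+1}=\gamma\big(r_t+\epsilon\,\mathrm{sgn}(y_t-r_t-\mathrm{med}(v))\big)\quad\text{(sign)}.$$

**Theorem 1.** Let Assumptions 1 and 2 hold.

(a) $MSE^\star=s_N^2p\,(1+O(\epsilon))$, and the filter with the linear pilot has gap $O(\epsilon)$.

(b) If $s_N\ge1$, the GF has gap $O(\sqrt N/s_N^3)$. If $1\ll s_N\ll\sqrt N$, its gap is
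$$\Big(\frac{3J^2}{16I^{3/2}}+o(1)\Big)\frac{\sqrt N}{s_N^3}.$$

The GF is thus asymptotically optimal for $s_N\gg N^{1/6}$, compared with $s_N\gg N^{1/4}$ in [1]. The exponent $1/6$ cannot be lowered when $J\ne0$.

**Theorem 2.** Under Assumptions 1–3, the centered GF has gap $O(\epsilon)$. If Assumption 4 also holds, its gap is $\Gamma\epsilon+O(\epsilon^{3/2})$, where
$$\Gamma=\frac1{8a^2\Pi}\left[2J^2\Pi^4+I\,\mathrm{Var}\Big(\Pi^2\phi'(v)-\frac{\mu_3+J\Pi^3}{3a}\,\phi(v)\Big)\right].$$
Moreover, $\Gamma>0$ unless $v$ is Gaussian and $\mu_3=0$.

**Definition 2 (Corrected GF).** Given a piloted GF, put $u_t=y_t-\gamma m_{t-1}$ and $\kappa=(\mu_3\epsilon^3+Jp^3)/(1-\rho^3)$. Starting from $V_0=b_0=0$, set
$$\begin{aligned}V_t&=\rho^2V_{t-1}+\kappa\phi(u_t)-p^2(\phi'(u_t)-I),\\ b_t&=\rho b_{t-1}+V_{t-1}\phi(u_t)+p(\phi(u_t)-\chi_t)-\tfrac12Jp^2.\end{aligned} \tag{5}$$
The estimate of $x_t$ is $m_t+b_t$.

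**Theorem 3.** Let Assumption 4 hold.

(a) The corrected GF with the sign pilot has gap $O(\epsilon^2)$.

(b) For every integer $k\ge1$ there is a time-homogeneous recursive filter with $O(k^2)$ real state variables and gap $O(\epsilon^k)$. It is given by (10) below, and its dimension does not depend on $N$ or $s_N$.

**Corollary 1 (Goggin's setting).** Let $s_N=\sqrt N$, so that $\epsilon=1/N$. Under the respective assumptions, the GF and the centered GF have gap $O(N^{-1})$, the corrected GF has gap $O(N^{-2})$, and the order-$k$ filter has gap $O(N^{-k})$.

The corresponding rate in [1] is $N^{-1/2}$.

**Remark 1.** If $J=\mu_3=0$, then $\Gamma=I\Pi^3\mathrm{Var}(\phi'(v))/(8a^2)$. The loss is then governed by $\mathrm{Var}(\phi'(v))/I^2$, Efron's squared statistical curvature of the location family [13].

*Organization of the proofs.* Section V bounds $MSE^\star$ from below. Section VI proves Theorem 1, and Section VII proves the rate in Theorem 2. Section VIII approximates the conditional mean itself, which gives Theorem 3 and the constant $\Gamma$.

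## V. The lower bound without batching

**Theorem 4.** Suppose that $\mu_4<\infty$ and that $h$ is positive and $C^1$ with $I<\infty$. For all $N\ge1$ and $s_N>0$,
$$MSE^\star\ge s_N^2\,p\,\Big(1-\frac{\mu_4+3}{4}\big(\sqrt I\epsilon+I\epsilon^2\big)\Big).$$

*Proof.* Fix $t$. Let $\mathbf k_i=(\gamma^{l-i}1_{l\ge i})_{l\le t}$, so that the state path is $\mathbf x(\mathbf w)=\epsilon\sum_iw_i\mathbf k_i$. Put $H(\mathbf v)=\prod_{l\le t}\sqrt{h(v_l)}$.

Let $w_i'$ be an independent copy of $w_i$, let $\Delta_i=w_i-w_i'$, and let $\mathbb E'$ integrate over the copies only. Define
$$S_i=\frac{\mathbb E'[\Delta_iH(\mathbf v+\epsilon\Delta_i\mathbf k_i)]}{H(\mathbf v)},\qquad S=\sum_{i\le t}\alpha_iS_i,\qquad \alpha_i=\epsilon(1-Ip)\rho^{t-i}\ge0.$$
By Jensen's inequality, $\mathbb ES_i^2\le2$.

**Step I: orthogonality.** Let $\mathbf w^{i}$ be $\mathbf w$ with $w_i$ replaced by $w_i'$. For bounded $\pi$,
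$$\mathbb E[\pi(\mathbf y)S_i]=\int\pi(\mathbf y)\,\mathbb E\big[\Delta_iH(\mathbf y-\mathbf x(\mathbf w))H(\mathbf y-\mathbf x(\mathbf w^i))\big]d\mathbf y=0,$$
since exchanging $w_i$ and $w_i'$ reverses the sign. Hence $\mathbb E[S\mid\mathcal Y_t]=0$, and every estimator satisfies
$$\mathbb E(x_t-\pi(\mathbf y))^2\ge2\mathbb E[x_tS]-\mathbb ES^2. \tag{6}$$

**Step II: $\mathbb ES^2\le p$.** Let $\xi_1,\dots,\xi_t$ be i.i.d., independent of everything else, with density $|\widehat{\sqrt h}|^2$ (unitary Fourier transform). They are symmetric, and $\mathbb E\xi_l^2=\int((\sqrt h)')^2=I/4$. Put
$$\Theta_i=\epsilon\,\mathbf k_i\cdot\xi,\qquad T_i=\mathbb E'[\Delta_ie^{\mathrm i\Delta_i\Theta_i}].$$
Plancherel's theorem in $\mathbf v$ gives $\mathbb ES^2=\mathbb E|\sum_i\alpha_iT_i|^2$ and $\mathbb E[S_i\mid\mathbf w]=\mathbb E[T_i\mid w_i]$.

Given $\xi$, the $T_i$ are independent with means $\mathrm i\psi(\Theta_i)$, where $\psi(\theta)=\mathbb E[\Delta\sin(\Delta\theta)]$. Since $1$ and $w$ are orthonormal, Bessel's inequality gives, at $\theta=\Theta_i$,
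$$\mathbb E[|T_i|^2\mid\xi]=|\mathbb Ee^{-\mathrm i\theta w}|^2+|\mathbb Ewe^{-\mathrm i\theta w}|^2\le1 .$$
Therefore $\mathbb ES^2\le\sum_i\alpha_i^2+\mathbb EF^2$, where $F=\sum_i\alpha_i\psi(\Theta_i)$.

The function $\psi$ is odd and 2-Lipschitz. So $\mathbb EF=0$, and by (2) the Lipschitz constant of $F$ in $\xi_l$ is at most $2\epsilon\sum_{i\le l}\alpha_i\gamma^{l-i}\le2p\rho^{t-l}$. The Efron–Stein inequality [14] bounds $\mathrm{Var}F$ by the sum of the squared Lipschitz constants times $\mathrm{Var}\,\xi_l$. Thus
$$\mathbb ES^2\le\frac{\epsilon^2(1-Ip)^2+Ip^2}{1-\rho^2}=p .$$

**Step III: the correlation.** Put $j=t-i$. We have $\mathbb E\Delta^4=2(\mu_4+3)$ and $\mathbb E\Theta_i^2\le I\epsilon^2(j+1)/4$. By exchangeability and $\cos z\ge1-z^2/2$,
$$\mathbb E[x_tS_i]=\tfrac12\epsilon\gamma^j\,\mathbb E[\Delta_i^2\cos(\Delta_i\Theta_i)]\ge\epsilon\gamma^j\Big(1-\frac{\mu_4+3}8I\epsilon^2(j+1)\Big).$$
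Summing and using (2),
$$\liminf_t\mathbb E[x_tS]\ge p\Big(1-\frac{\mu_4+3}{8}\,\frac{I\epsilon^2}{1-\gamma\rho}\Big)=p\Big(1-\frac{\mu_4+3}8Ip^-\Big).$$
Insert the last two steps in (6) and apply Lemma 1(a). ∎

## VI. The Goggin filter upper bound

Write $e_t=x_t-m_t$, $U_t=x_t-\gamma m_{t-1}$ and $d_t=x_t-r_t$. From (4),
$$e_t=\rho e_{t-1}+(1-Ip)\epsilon w_t-p\,[\phi(v_t+d_t)-Id_t]. \tag{7}$$

*Proof of Theorem 1.* For the GF, $d_t=x_t$, and we set $\sigma=1/s_N$. For the linear pilot, $d_{t+1}=\gamma(1-\epsilon)d_t-\gamma\epsilon v_t+\epsilon w_{t+1}$, and we set $\sigma=\delta$. In both cases $d_t$ is linear in $w_1,\dots,w_t,v_1,\dots,v_{t-1}$ with coefficients $O(\epsilon)$. Also $\|d_t\|_4=O(\sigma)$ and $\delta\lesssim\sigma\le1$.

By (7), $e_t=L_t-M_t-B_t$, where
$$\begin{aligned}L_t&=\sum_{i\le t}\rho^{t-i}[(1-Ip)\epsilon w_i-p\phi(v_i)],\\ M_t&=p\sum_{i\le t}\rho^{t-i}[\phi(v_i+d_i)-\phi(v_i)-g(d_i)],\qquad B_t=p\sum_{i\le t}\rho^{t-i}[g(d_i)-Id_i].\end{aligned}$$
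Lemma 1 gives $\mathbb EL_t^2\to p$, $\|L_t\|_4=O(\delta)$ and $\|B_t\|_2=O(\sigma^2)$. We estimate the other terms.

- The $i$th bracket in $M_t$ has $L^2$ norm $O(\sigma)$. Its mean is zero given all the $w$'s and $v_1,\dots,v_{i-1}$. Hence $\|M_t\|_2=O(\delta\sigma)$ and $\mathbb EM_tB_t=O(\delta\sigma^3)$.
- That bracket is orthogonal to every term of $L_t$ except $\phi(v_i)$. Their product has mean $J\,\mathbb Ed_i+O(\sigma^2)=O(\sigma^2)$. Hence $\mathbb EL_tM_t=O(\epsilon\sigma^2)$.
- Only diagonal third moments contribute to $\mathbb EL_td_i^2$, which is therefore $O(\epsilon^3/(1-\rho))=O(\epsilon^2)$. Also $\mathbb E|L_t||d_i|^3=O(\delta\sigma^3)$ by Hölder's inequality. By (3), $\mathbb EL_tB_t=O(\delta\sigma^3)$.

Altogether,
$$\mathbb Ee_t^2=\mathbb EL_t^2+\mathbb EB_t^2+O(\delta\sigma^3). \tag{8}$$
The steady-state error is thus $p+O(\sigma^4)$. With Theorem 4, this proves (a) and the first claim of (b), because $s_N^{-4}/\epsilon=\sqrt N/s_N^3$.

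Now consider the GF with $1\ll s_N\ll\sqrt N$. Then $\sigma\to0$, $\lambda\to0$ and $\delta=o(\sigma)$. The stationary law of $X=x/\sigma$ tends to $\mathcal N(0,1/2)$ by Lyapunov's theorem, and its fourth moment tends to $3/4$. So $X^4$ is uniformly integrable, and (3) gives
$$\limsup_t\|g(x_t)-Ix_t-Jx_t^2/2\|_2=o(\sigma^2).$$
Moreover, $\|x_t^2-x_{t-j}^2\|_2\le K\sigma^2\sqrt{j/N}$, while $p\sum_j\rho^j\sqrt{j/N}=O(\sqrt\lambda)$ and $p/(1-\rho)\to1/I$. It follows that $\limsup_t\|B_t-Jx_t^2/(2I)\|_2=o(\sigma^2)$.

In steady state, therefore, $\mathbb EB_t^2=(3J^2/(16I^2)+o(1))\sigma^4$. Combine this with (8), part (a) and $p\sim\epsilon/\sqrt I$. ∎

## VII. The centered Goggin filter upper bound

**Lemma 2.** (a) Let $q$ be even. Suppose that $yg(y)\ge\zeta y^2$, $\mu_q<\infty$ and $\|\phi(v+y)\|_q\le K(1+|y|)$. Then the centered GF has $\sup_t\|U_t\|_q=O(\delta)$.

(b) Under Assumption 4, the sign pilot has $\sup_t\|d_t\|_q=O(\delta)$ for every $q$.

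*Proof of the rate in Theorem 2.* Here $e_t=U_t-p\phi(v_t+U_t)$ and $U_t=\gamma e_{t-1}+\epsilon w_t$. Lemma 2(a) applies with $q=4$. We also have $\mathbb E\phi(v+y)^2=I+2Jy+O(y^2)$, by Taylor's theorem for $|y|\le1$ and by linear growth otherwise. We use this and (3) on three moments in turn.

First, $\mathbb Ee_t=\rho\,\mathbb Ee_{t-1}+O(\epsilon^2)$. So $\mathbb Ee_t$ and $\mathbb EU_t$ are $O(\epsilon)$.

Next, expanding the cubes,
$$\mathbb Ee_t^3=(1-3Ip)\mathbb EU_t^3+O(\epsilon^3),\qquad \mathbb EU_t^3=\gamma^3\mathbb Ee_{t-1}^3+O(\epsilon^3).$$
Hence $\mathbb EU_t^3=O(\epsilon^2)$. This signed moment is smaller, by a factor $\sqrt\epsilon$, than the bound on the absolute moment used in [1].

Finally,
$$\mathbb Ee_t^2=(1-2Ip)\mathbb EU_t^2-Jp\,\mathbb EU_t^3+Ip^2+O(\epsilon^3)=\rho^2\mathbb Ee_{t-1}^2+(1-Ip)^2\epsilon^2+Ip^2+O(\epsilon^3).$$
By (2), the steady-state error is $p+O(\epsilon^2)$. Theorem 4 completes the proof. ∎

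## VIII. The higher-order filters

Assumption 4 holds throughout this section. Write $\xi=O_*(\alpha)$ if, for each $q<\infty$, we have $\|\xi\|_q\le K_q\alpha$ uniformly in the time indices once $\epsilon\le\epsilon_0(q)$. Each final estimate uses only finitely many $q$. A quantity is *negligible* if it is $O_*(\epsilon^K)$ for every $K$.

Fix a pilot with $d_t=O_*(\delta)$. By Lemma 2 the sign pilot qualifies, and so does $r_t=\gamma m_{t-1}$ under Assumption 3. Put
$$\eta=\epsilon^{1/8},\qquad \tau=\lceil\epsilon^{-1}\log^2\epsilon\rceil,\qquad \ell_i=(-1)^ih^{(i)}/h .$$
Each $\ell_i$ is a polynomial in $\phi,\phi',\dots$, with $|\ell_i|\le K(1+|\phi|)^i$. For $i\ge1$ we have $\mathbb E\ell_i(v)=0$.

### A. Construction

The analysis uses two runs of the same recursion. A run starts at a time $t_0$ with $m_{t_0}=x_{t_0}$. It follows (4) with $p$ replaced by $p_t=p_t^-/(1+Ip_t^-)$, where $p_t^-=\gamma^2p_{t-1}+\epsilon^2$.

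- The **actual run** has $t_0=0$ and $p_t\equiv p$. This is the filter.
- The **informed run** has an arbitrary $t_0$ and $p_{t_0}=0$. It uses the pilot sequence of the actual run.

In either run, put
$$P_t=p_t/\epsilon,\quad P_t^-=p_t^-/\epsilon,\quad \rho_t=\gamma(1-Ip_t),\quad \alpha_t=P_t\chi_t,\quad \beta_t=IP_tP_t^- .$$
Then $P_t^-=P_t+\delta^2\beta_t$.

We represent the moment generating function of $(x_t-m_t)/\delta$ as $e^{P_t\theta^2/2}$ times a polynomial in $\theta$. Fix $n\ge4$. On polynomials, with $\partial=d/d\theta$, define the operator
$$\mathcal A_t=\Big[e^{-\delta\alpha_t\theta+\delta^2\beta_t\theta^2/2}\Big]_n\;\sum_{i=0}^n\frac{\delta^i\ell_i(u_t)}{i!}(\partial+P_t^-\theta)^i\;\Big[\mathbb Ee^{\delta w\theta-\delta^2\theta^2/2}\Big]_n. \tag{9}$$
Here $[\cdot]_n$ is multiplication by the degree-$n$ Taylor polynomial in the displayed $\delta$. From right to left, the three factors perform prediction, multiplication by the likelihood, and recentering.

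For $\mathbf c\in\mathbb R^n$, let $C(\theta)=1+\sum_jc_j\theta^j$, $\tilde C=\mathcal A_t[C(\gamma\,\cdot)]$ and $Z=\tilde C(0)$. Write $\tilde c_j$ for the coefficients of $\tilde C$, and set
$$\Phi_t(\mathbf c)_j=\tilde c_j\sum_{i=0}^n(1-Z)^i,\qquad D_t=\mathrm{diag}(\rho_t,\dots,\rho_t^n).$$
The filter computes $n$ Picard iterates of $\mathbf c_t=\Phi_t(\mathbf c_{t-1})$ in parallel. With $\mathbf c^{(0)}\equiv0$ and zero initial values,
$$\mathbf c_t^{(l)}=\Phi_t(\mathbf c_{t-1}^{(l-1)})+D_t\big(\mathbf c^{(l)}_{t-1}-\mathbf c^{(l-1)}_{t-1}\big)\quad(1\le l\le n),\qquad \hat x_t=m_t+\delta c^{(n)}_{t,1}. \tag{10}$$
With the sign pilot, the actual run has $n^2+2$ state variables.

Write $\mathbf c_t=\mathbf c_t^{(n)}$, let $C_t$ be its polynomial, and let $Z_t$ be the value of $Z$ at $\mathbf c_{t-1}$. The *residual* is $\mathcal R_t=\mathcal A_t[C_{t-1}(\gamma\,\cdot)]-Z_tC_t$.

### B. Stability and one-step accuracy

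For an $\mathcal F_t$-adapted sequence, write $\xi_t=\mathcal M(\alpha)$ if
$$\xi_t=O_*(\alpha\delta)\quad\text{and}\quad\mathbb E[\xi_t\mid\mathcal F_{t-1}]=O_*(\alpha\epsilon).$$
Any adapted $O_*(\alpha\epsilon)$ term is $\mathcal M(\alpha)$. By Hölder's inequality, multiplying $\mathcal M(\alpha)$ by $\mathcal M(\beta)$, or by an $\mathcal F_{t-1}$-measurable $O_*(\beta)$ term, gives $\mathcal M(\alpha\beta)$.

**Lemma 3.** The following hold in either run.

(a) If $z_t=\rho_t^jz_{t-1}+\mathcal M(\alpha)$ with $j\ge1$ and $z_{t_0}=0$, then $z_t=O_*(\alpha)$.

(b) $e_t,U_t=O_*(\delta)$ and $\phi(u_t)-\chi_t=\mathcal M(1)$.

(c) If $f$ is a polynomial in $\phi,\phi',\dots$, then $f(u_t)=f(v_t)+O_*(\delta)$. Hence $\delta(f(u_t)-\mathbb Ef(v))=\mathcal M(1)$.

**Lemma 4.** In either run, $\mathbf c_t^{(l)}=O_*(\eta^2)$ and $\mathbf c_t=\Phi_t(\mathbf c_{t-1})+\mathcal M(\eta^{n+1})$. The coefficients of $\mathcal R_t$ are $O_*(\eta^{n+1})$.

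**Lemma 5.** At time $t_0+\tau$, the outputs of the actual run and of the informed run started at $t_0$ differ negligibly.

For a polynomial $C$, a number $P\ge0$ and a standard normal $\mathsf N$, define
$$\langle C,f\rangle_P=\mathbb E\big[(C(\tfrac d{dz})f)(\sqrt P\,\mathsf N)\big].$$
One exact unnormalized Bayes step acts on test functions by
$$(Q_tf)(z)=\mathbb E_w\big[h(u_t-\delta(\gamma z+\delta w))\,f(\gamma z+\delta w-\delta\alpha_t)\big].$$

**Lemma 6.** There are $j_0=j_0(n)$ and deterministic functions $R_t\ge0$ with $\int R_t\le K$ such that the following holds. Suppose that $C$ has degree at most $n$ and coefficients bounded by one, that $f$ and all its derivatives are bounded, and that $|\phi(u_t)|+|\chi_t|\le\delta^{-1/2}$. Then
$$\big|\langle C,Q_tf\rangle_{P_{t-1}}-h(u_t)\langle\mathcal A_t[C(\gamma\,\cdot)],f\rangle_{P_t}\big|\le\delta^{(n+1)/2}R_t(u_t)\max_{j\le j_0}\|f^{(j)}\|_\infty .$$

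### C. Comparison with the conditional mean

**Theorem 5.** For all $T\ge\tau$, the actual run satisfies
$$\mathbb E\big(\mathbb E[x_T\mid\mathcal Y_T]-\hat x_T\big)^2=O(\epsilon^{n/16-1}).$$

*Proof.* Put $t_0=T-\tau$. In Steps I–III all filter quantities belong to the informed run, whose output we call $\hat x'$. Given $\mathcal F_{t_0}$, they are functions of $\mathbf y=(y_{t_0+1},\dots,y_T)$.

Let $\mathcal G_t$ be the event that, for all $t_0<i\le t$,
$$|\mathbf c_i|_\infty\le1,\qquad |\phi(u_i)|+|\chi_i|\le\delta^{-1/2},\qquad \text{the coefficients of }\mathcal R_i\text{ are bounded by }\eta^n .$$
By Lemmas 3 and 4 and Markov's inequality, $\mathbb P(\mathcal G_T^c)$ is negligible.

Choose $\Psi\in C_c^\infty$ with $\Psi(x)=x$ on $[-1,1]$. Set
$$G=1_{\mathcal G_T}\,\mathrm{sgn}\,\mathbb E[\Psi(x_T-\hat x')\mid\mathcal F_{t_0},\mathbf y].$$

**Step I: smooth test functions.** For fixed $\mathcal F_{t_0}$ and $y_{t_0+1},\dots,y_t$, define
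$$F_t(x)=\int G(\mathbf y)\,\mathbb E\Big[\Psi(x_T-\hat x'(\mathbf y))\prod_{i=t+1}^Th(y_i-x_i)\,\Big|\,x_t=x\Big]dy_{t+1}\cdots dy_T ,$$
where the expectation is over the signal noise only. Put $f_t(z)=F_t(m_t+\delta z)$. Then $f_t=0$ off $\mathcal G_t$, and the Markov property gives $f_{t-1}=\int Q_tf_t\,dy_t$.

Each $x_i$ equals $\gamma^{i-t}x$ plus a term free of $x$. Let $\Lambda_l$ be the $l$th $x$-derivative of $\log\prod_ih(y_i-x_i)$. The $j$th derivative of the product is the product itself times a combination of monomials $\Lambda_{l_1}\cdots\Lambda_{l_m}$ with $l_1+\dots+l_m=j$.

Regard the product as a density in $y_{t+1},\dots,y_T$. Under it, $\Lambda_1$ is a sum of at most $\tau$ independent centered terms with bounded moments, so $\Lambda_1=O_*(\sqrt\tau)$. For $l\ge2$, we have $|\Lambda_l|\le K\tau\le K\tau^{l/2}$. Hence $\|F_t^{(j)}\|_\infty\le K\tau^{j/2}$, that is,
$$\|f_t^{(j)}\|_\infty\le K|\log\epsilon|^j. \tag{11}$$

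**Step II: total mass.** Let $W_t=\prod_{i=t_0+1}^th(u_i)Z_i$. On $\mathcal G_{t-1}$, (9) gives $Z_t=1+\sum_{i=1}^n\delta^ik_i\ell_i(u_t)$, with $k_i$ bounded and free of $y_t$. Since $|1+z|\le1+z+2z^4$ and $\int h\ell_i=0$, we obtain $\int h(u_t)|Z_t|\,dy_t\le1+K\epsilon^2$. Therefore
$$\int_{\mathcal G_t}|W_t|\,dy_{t_0+1}\cdots dy_t\le(1+K\epsilon^2)^\tau\le2. \tag{12}$$

**Step III: telescoping.** Let $\mathsf T_t=\int W_t\langle C_t,f_t\rangle_{P_t}\,dy_{t_0+1}\cdots dy_t$. Since $P_{t_0}=0$, $C_{t_0}=1$ and $m_{t_0}=x_{t_0}$,
$$\mathsf T_{t_0}=F_{t_0}(x_{t_0})=\mathbb E[G\,\Psi(x_T-\hat x')\mid\mathcal F_{t_0}].$$
The increments are
$$\mathsf T_{t-1}-\mathsf T_t=\int_{\mathcal G_t}W_{t-1}\big[\langle C_{t-1},Q_tf_t\rangle_{P_{t-1}}-h(u_t)\langle Z_tC_t,f_t\rangle_{P_t}\big]dy_{t_0+1}\cdots dy_t .$$
Each is $O(\eta^n|\log\epsilon|^K)$, by Lemma 6, the bound on $\mathcal R_t$, (11) and (12).

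At the other end, $f_T(z)=G\,\Psi(\delta(z-c_{T,1}))$, and $\langle C_T,z-c_{T,1}\rangle_{P_T}=0$. Since $\Psi(x)-x$ vanishes on $[-1,1]$, Gaussian tail bounds and (12) make $\mathsf T_T$ negligible. Summing the $\tau$ increments gives $|\mathsf T_{t_0}|\le K\epsilon^{n/8-2}$.

**Step IV: conclusion.** We have $x_T-\hat x'=O_*(\delta)$, so removing $\Psi$ and $1_{\mathcal G_T}$ has a negligible effect. Thus
$$\big\|\mathbb E[x_T-\hat x'\mid\mathcal F_{t_0},\mathbf y]\big\|_1=O(\epsilon^{n/8-2}).$$
Replace $\hat x'$ by $\hat x_T$ using Lemma 5, and condition on the smaller $\sigma$-field $\mathcal Y_T$. This gives $\mathbb E|\mathsf D|=O(\epsilon^{n/8-2})$ for $\mathsf D=\mathbb E[x_T\mid\mathcal Y_T]-\hat x_T$. Also $\|\mathsf D\|_3\le\|x_T-\hat x_T\|_3=O(1)$. The inequality $\mathbb E\mathsf D^2\le(\mathbb E|\mathsf D|\,\mathbb E|\mathsf D|^3)^{1/2}$ completes the proof. ∎

### D. The corrected filter and the constant $\Gamma$

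**Lemma 7.** Let $n=64$. For $t\ge3\tau$, the actual run satisfies $\delta c_{t,1}=b_t+O_*(\delta^3)$. Moreover, $V_t=O_*(\delta^3)$ and $b_t=O_*(\epsilon)$.

*Proof of Theorem 3.* The excess mean squared error of a filter is its squared $L^2$ distance from the conditional mean. By Theorem 4, $MSE^\star/s_N^2\ge c\epsilon$. Theorem 5 with $n=16(k+2)$ therefore proves (b). With $n=64$, Theorem 5 and Lemma 7 give
$$\|\mathbb E[x_t\mid\mathcal Y_t]-m_t-b_t\|_2=O(\delta^3)\qquad(t\ge3\tau), \tag{13}$$
which proves (a). ∎

*Proof of the expansion in Theorem 2.* Take $r_t=\gamma m_{t-1}$, so that $\chi_t=\phi(u_t)$, and let $t>3\tau$. By (13), the excess error of $m_t$ is $\mathbb Eb_t^2+O(\delta^5)$.

Equation (13) also gives $\|\mathbb E[U_t\mid\mathcal Y_{t-1}]\|_2=O(\epsilon)$. Since $u_t=v_t+U_t$, a second-order Taylor expansion yields
$$\big\|\mathbb E[f(u_t)\mid\mathcal Y_{t-1}]-\mathbb Ef(v)\big\|_2=O(\epsilon)$$
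for every polynomial $f$ in $\phi$ and $\phi'$. We apply this to (5), using the Cauchy–Schwarz inequality and the sizes in Lemma 7:
$$\begin{aligned}\mathbb EV_t^2&=\rho^4\mathbb EV_{t-1}^2+\mathrm{Var}(\kappa\phi(v)-p^2\phi'(v))+O(\delta^9),\\ \mathbb Eb_t&=\rho\,\mathbb Eb_{t-1}-\tfrac12Jp^2+O(\delta^5),\\ \mathbb Eb_t^2&=\rho^2\mathbb Eb_{t-1}^2+I\,\mathbb EV_{t-1}^2-Jp^2\,\mathbb Eb_{t-1}+O(\delta^7).\end{aligned}$$
Let $\Sigma$ be the variance in the definition of $\Gamma$. Solving the recursions in order gives, for large $t$,
$$\mathbb EV_t^2=\frac{\Sigma\epsilon^3}{4a}+O(\delta^7),\qquad \mathbb Eb_t=-\frac{J\Pi^2\epsilon}{2a}+O(\delta^3),\qquad \mathbb Eb_t^2=\frac{I\Sigma+2J^2\Pi^4}{8a^2}\epsilon^2+O(\delta^5).$$
Dividing by $MSE^\star/s_N^2=\Pi\epsilon+O(\epsilon^2)$ gives the expansion.

If $\Gamma=0$, then $J=0$ and $\Pi^2(\phi'-I)=\mu_3\phi/(3a)$. Multiplying by $\phi$ and taking expectations gives $\mu_3=0$. Then $\phi'\equiv I$, so $v$ is Gaussian. ∎

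## IX. Concluding Remarks

The accuracy of score-based filtering in (1) is governed by $\epsilon$. The centered GF loses a relative amount $\Gamma\epsilon$, and two correction variables remove this loss. Further variables remove every higher power.

We make no near-optimality claim at the edge $s_N\asymp N^{-1/2}$, where $\epsilon$ does not vanish. We have not optimized the dimension in Theorem 3(b) or controlled the growth of its constants in $k$. The exact rate of the non-centered GF when $J=0$, and the extension to vector states, are not treated.

## Appendix: Proofs of the lemmas

**Proof of Lemma 1.** (a) We have $p=(1-Ip)(\gamma^2p+\epsilon^2)$, which is the first identity in (2). Multiplying by $1-Ip$ and adding $Ip^2$ gives the second. The ratio $P=p/\epsilon$ solves
$$I\gamma^2P^2+(2\lambda-\lambda^2\epsilon+I\epsilon)P=1 .$$
So $\gamma p\le\epsilon/\sqrt I$, which bounds $Ip^-$. The expansions follow from $I\Pi^2+2\lambda\Pi=1$ and $\lambda+I\Pi=a$.

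(b) We use integration by parts, $\mathbb E[\phi f]=\mathbb Ef'$. Let $q$ be even and let $\bar\phi$ be $\phi$ clipped at $\pm L$. The identity applies to $f=\bar\phi^{q-1}$, because $fh$ and $f'h$ are integrable and $\phi f\ge0$. It gives
$$\mathbb E\bar\phi^q\le(q-1)\mathbb E[\bar\phi^{q-2}|\phi'|].$$
By Hölder's inequality and $L\to\infty$, we get $\|\phi(v)\|_q^2\le(q-1)\|\phi'(v)\|_{q/2}$. This proves the moment claims. The choices $f=1,\phi,\phi'$ give the three identities.

Finally, $g''(y)=\int\phi''(u)h(u-y)\,du$ is bounded, and it is Lipschitz because $\int|h'|\le\sqrt I$. This gives (3). ∎

**Proof of Lemma 2.** (a) The binomial theorem and dissipativity give
$$\mathbb E[e_t^q\mid U_t]\le(1-q\zeta p+K\epsilon^2)U_t^q+K\sum_{i=2}^q\epsilon^i|U_t|^{q-i},\qquad \mathbb E[U_{t+1}^q\mid e_t]\le e_t^q+K\sum_{i=2}^q\epsilon^i|e_t|^{q-i}.$$
For $i\ge2$ and any $\vartheta>0$, Young's inequality gives
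$$\epsilon^i|z|^{q-i}\le\epsilon\delta^i|z|^{q-i}\le\epsilon(\vartheta z^q+K_\vartheta\delta^q).$$
For small $\vartheta$ we obtain $\mathbb EU_{t+1}^q\le(1-c\epsilon)\mathbb EU_t^q+K\epsilon\delta^q$. Iterate from $U_1=\epsilon w_1$.

(b) Put $z_t=d_t/\delta$. Then $z_{t+1}=\gamma(z_t-\delta\varsigma_t)+\delta w_{t+1}$, where $\varsigma_t=\mathrm{sgn}(v_t-\mathrm{med}(v)+d_t)$. Given $z_t$, the mean of $\varsigma_t$ has the sign of $z_t$ and modulus at least $c\min(\delta|z_t|,1)$. Since $\mathbb Ee^{\pm\delta w}\le1+K\epsilon$,
$$\mathbb E[\cosh z_{t+1}\mid z_t]\le\big(1+K\epsilon-c\,\delta\tanh|z_t|\,\min(\delta|z_t|,1)\big)\cosh z_t .$$
The factor is at most $1-\epsilon$ once $|z_t|$ exceeds a constant. So the right side is at most $(1-\epsilon)\cosh z_t+K\epsilon$, and $\sup_t\mathbb E\cosh z_t\le K$. ∎

**Proof of Lemma 3.** (a) The Riccati recursion gives $0\le p-p_t\le\rho(p-p_{t-1})$. Hence $\sum_t(p-p_t)=O(1)$ and $\prod_{i<l\le t}\rho_l\le K\rho^{t-i}$.

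Split the forcing into martingale differences and conditional means. By the Burkholder and Minkowski inequalities,
$$\|z_t\|_q\le K\alpha\delta(1-\rho^2)^{-1/2}+K\alpha\epsilon(1-\rho)^{-1}=O(\alpha).$$

(b), (c) The function $\phi$ is Lipschitz, its derivatives are bounded, and $\phi(v)$ has all moments. So $f(v_t+\xi)=f(v_t)+O_*(\delta)$ whenever $\xi=O_*(\delta)$.

Taking $\xi=d_t$ shows that the forcing in (7), with $p_t,\rho_t$ in place of $p,\rho$, is $\mathcal M(\delta)$. By (a), $e_t,U_t=O_*(\delta)$. Taking $\xi=U_t$ then proves (c). Finally,
$$\phi(u_t)-\chi_t=(\phi'(v_t)-I)(r_t-\gamma m_{t-1})+O_*(\epsilon)=\mathcal M(1).\qquad∎$$

**Proof of Lemma 4.** Expand (9) as $\mathcal A_t=\sum_{i=0}^{3n}\delta^i\mathcal A_{t,i}$. The operator $\mathcal A_{t,i}$ has $O_*(1)$ coefficients and raises degrees by at most $i$. Drop the index $t$ and evaluate $\phi,\phi',\ell_i$ at $u_t$. Using $\ell_2=\phi^2-\phi'$ and Lemma 3(b),
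$$\begin{aligned}\mathcal A_1&=\phi\,\partial+(P^-\phi-\alpha)\theta,\qquad P^-\phi-\alpha=P(\phi-\chi)+\epsilon\beta\phi=\mathcal M(1),\\ \mathcal A_2&=\tfrac12\ell_2(\partial+P^-\theta)^2-\alpha\phi\,\theta(\partial+P^-\theta)+\tfrac12(\alpha^2+\beta)\theta^2\\&=\tfrac12\ell_2(\partial^2+P)-P\phi'\theta\partial-\tfrac12P^2(\phi'-I)\theta^2+O_*(\delta).\end{aligned} \tag{14}$$
By Lemma 3(c),
$$\mathcal A_t=1+\delta\phi(u_t)\partial-Ip_t\theta\partial+\mathcal B_t+\sum_{i\ge3}\delta^i\mathcal A_{t,i}, \tag{15}$$
where $\mathcal B_t$ has $\mathcal M(\delta)$ coefficients and raises degrees by at most two.

Rescale by $c_j=\eta^j\bar c_j$, with $\bar c_0=1$ and $\bar c_j=0$ for $j>n$. A term that changes the degree by $i$ is then multiplied by $\eta^{-i}$. Since $\delta=\eta^4$:

- $\delta\phi\,\partial$ becomes $\mathcal M(\eta)$;
- $\mathcal B_t$ becomes $\mathcal M(\eta^2)$;
- the terms with $i\ge3$ become $O_*(\eta^{3i})$, which is $O_*(\epsilon\eta)$ and hence $\mathcal M(\eta)$.

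Also $\gamma^j(1-jIp_t)=\rho_t^j+O(\epsilon^2)$. So for every $j\ge0$,
$$\eta^{-j}\tilde c_j=\rho_t^j\bar c_j+\sum_{i=0}^nA_{t,ji}\,\bar c_i,\qquad A_{t,ji}=\mathcal M(\eta). \tag{16}$$
The case $j=0$ describes $Z-1$. Hence, in the rescaled coordinates, $\mathcal H_t=\Phi_t-D_t$ is a polynomial map whose coefficients are all $\mathcal M(\eta)$.

Recursion (10) now reads $\bar{\mathbf c}_t^{(l)}=D_t\bar{\mathbf c}_{t-1}^{(l)}+\mathcal H_t(\bar{\mathbf c}_{t-1}^{(l-1)})$. Lemma 3(a) and induction on $l$ give
$$\bar{\mathbf c}^{(l)}=O_*(\eta),\qquad \bar{\mathbf c}^{(l)}-\bar{\mathbf c}^{(l-1)}=O_*(\eta^l).$$
The rescaled version of $\mathbf c_t-\Phi_t(\mathbf c_{t-1})$ is therefore $\mathcal H_t(\bar{\mathbf c}^{(n-1)}_{t-1})-\mathcal H_t(\bar{\mathbf c}^{(n)}_{t-1})=\mathcal M(\eta^{n+1})$.

For the coefficients of $\mathcal R_t$ of degree at most $n$, combine this with $Z\sum_{i\le n}(1-Z)^i=1-(1-Z)^{n+1}$ and $Z_t-1=O_*(\eta)$. For degrees above $n$, use (16). ∎

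**Proof of Lemma 5.** Call a sequence *fading* if it is $O_*(\epsilon^{-K}e^{-c\epsilon(t-t_0)})$ for some $K,c>0$. Sums of fading sequences fade, and so do their products with $O_*(1)$ factors. If $z_t=\rho^jz_{t-1}+\xi_t$, with $\xi_t$ fading and $z_{t_0}=O_*(1)$, then $z_t$ fades.

Mark the informed run with primes. We saw in the proof of Lemma 3 that $p-p_t'$ fades. The runs share the pilot, so (7) gives
$$e_t-e_t'=\rho(e_{t-1}-e'_{t-1})+(p-p_t')O_*(1).$$
Hence the differences in $m_t$, $u_t$, $\chi_t$ and $\ell_i(u_t)$ fade. So do the differences in the coefficients of $\Phi_t$ and $D_t$. Induction on $l$ in (10) shows that $\mathbf c^{(l)}-\mathbf c'^{(l)}$ fades. At time $t_0+\tau$, a fading sequence is negligible. ∎

**Proof of Lemma 6.** Gaussian integration by parts gives
$$\langle C,f'\rangle_P=\langle\theta C,f\rangle_P,\qquad \langle C,zf\rangle_P=\langle(\partial+P\theta)C,f\rangle_P,\qquad \tfrac d{dP}\langle C,f\rangle_P=\tfrac12\langle\theta^2C,f\rangle_P. \tag{17}$$
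Drop the index $t$ and write $\|f\|=\max_{j\le j_0}\|f^{(j)}\|_\infty$, with $j_0$ large. Put $f_2(z)=f(z-\delta\alpha)$, $f_1(z)=h(u-\delta z)f_2(z)$ and $C_\gamma=C(\gamma\,\cdot)$. Note that $\int|h^{(i)}|=\mathbb E|\ell_i(v)|<\infty$. We make three Taylor expansions, each to degree $n$.

*Prediction.* The quantity $\langle C,Qf\rangle_{P_{t-1}}$ is the value at $s=\delta$ of
$$s\mapsto\mathbb E_w\langle C_\gamma,f_1(\cdot+sw)\rangle_{P^--s^2}.$$
By (17), its Taylor polynomial produces the rightmost factor in (9). The remainder is at most
$$K\delta^n\|f\|\int_0^\delta\sum_{i\le j_0}\mathbb E\Big[(1+|w|)^{n+1}\big|h^{(i)}\big(u-\delta(sw+\sqrt{P^--s^2}\,\mathsf N)\big)\big|\Big]ds .$$
The factor multiplying $\|f\|$ has integral $O(\delta^{n+1})$ in $u$.

*Likelihood.* Write $h(u-\delta z)=h(u)\sum_{i\le n}\delta^i\ell_i(u)z^i/i!+\mathsf r(u,z)$. By (17), the sum produces $h(u)$ times the middle factor in (9). The integral form of the remainder gives
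$$\int|\partial_z^j\mathsf r(u,z)|\,du\le K\delta^{n+1}(1+|z|)^{n+1}.$$
So this error is also at most $\|f\|$ times a fixed function of $u$ with integral $O(\delta^{n+1})$.

*Recentering.* We are left with $h(u)\langle\check C,f_2\rangle_{P^-}$. The polynomial $\check C$ has bounded coefficients, because $|\delta^i\ell_i(u)|\le K$. Expand
$$s\mapsto\langle\check C,f(\cdot-s\alpha)\rangle_{P+s^2\beta}$$
on $[0,\delta]$. This produces the leftmost factor in (9), with error at most
$$Kh(u)\delta^{n+1}(1+|\alpha|)^{n+1}\|f\|\le Kh(u)\delta^{(n+1)/2}\|f\| .$$
Adding the three errors proves the lemma. ∎

**Proof of Lemma 7.** Let $\xi_{t,j}$ be the coefficient of $\theta^j$ in $\mathcal A_t1$, for $j\ge1$. The last two terms of (15) have $\mathcal M(\delta)$ coefficients, so $\xi_{t,j}=\mathcal M(\delta)$.

Suppose that $\mathbf c_t=O_*(\varrho)$ with $\delta\le\varrho\le1$. Then (15) gives $Z_t=1+\mathcal M(\varrho)$. Together with Lemma 4, it also gives
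$$c_{t,j}=\rho^jc_{t-1,j}+(j+1)\delta\phi(u_t)c_{t-1,j+1}+\xi_{t,j}+\mathcal M(\varrho^2),\qquad c_{t,n+1}=0. \tag{18}$$
By Lemma 4 we may take $\varrho=\sqrt\delta$. Lemma 3(a) and downward induction on $j$ then give $\mathbf c_t=O_*(\delta)$. So (18) holds with error $\mathcal M(\epsilon)$.

We next compute $\xi_{t,j}$ modulo $\mathcal M(\epsilon)$. By (14), $\delta\mathcal A_11=\delta P(\phi-\chi)\theta+\mathcal M(\epsilon)$. The nonconstant part of $\mathcal A_21$ is
$$\tfrac12\big[(P^-\phi-\alpha)^2-(P^-)^2\phi'+\beta\big]\theta^2=-\tfrac12P^2(\phi'-I)\theta^2+O_*(\epsilon).$$
Using $\ell_3=\phi^3-3\phi\phi'+\phi''$ and $\alpha=P\phi+O_*(\delta)$ in (9),
$$\mathcal A_31=\tfrac16(\mu_3+P^3\phi'')\theta^3+\tfrac12P^2(\phi''-2\phi\phi')\theta+O_*(\delta).$$
By Lemma 3(c), the coefficients of $\delta^3\mathcal A_31$ may be replaced by their means under $h$. Terms of order $\delta^4$ are $\mathcal M(\epsilon)$. Hence, modulo $\mathcal M(\epsilon)$,
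$$\xi_{t,1}=\delta P(\phi-\chi)-\tfrac12\delta^3JP^2,\qquad \xi_{t,2}=-\tfrac12\epsilon P^2(\phi'-I),\qquad \xi_{t,3}=\tfrac16\delta^3(\mu_3+JP^3),$$
and $\xi_{t,j}=0$ for $j\ge4$.

Apply Lemma 3(a) to (18), again downward in $j$. Initial values become negligible after $\tau$ steps. Comparing with (5), we obtain in turn:

- $c_{t,j}=O_*(\epsilon)$ for $j\ge4$;
- $c_{t,3}=\kappa/(6\delta^3)+O_*(\epsilon)$ for $t\ge\tau$;
- $c_{t,2}=V_t/(2\epsilon)+O_*(\epsilon)$ for $t\ge2\tau$;
- $c_{t,1}=b_t/\delta+O_*(\epsilon)$ for $t\ge3\tau$.

The sizes of $V_t$ and $b_t$ follow directly from (5) and Lemma 3, since their forcings are $\mathcal M(\delta^3)$ and $\mathcal M(\epsilon)$ respectively. ∎
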